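# A short proof of the Ω(mn/α) lower bound for single-pass streaming set cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Khanna and Li proved that a randomized single-pass algorithm that α-approximates set cover, on $m$ sets over $n$ elements, needs $\Omega(mn/\alpha)$ bits of memory. Their proof uses information complexity, a direct-sum argument and an auxiliary communication problem. We give a self-contained one-page proof that uses only a union bound, independence and Jensen's inequality. It covers a larger range of parameters and any constant success probability. Two further short arguments extend the bound to the optimal range $\alpha\le c\sqrt n$ and to algorithms that output no covering certificate.

## 1. Introduction

### The model

The input is a stream of $m$ subsets $S_1,\dots,S_m$ of $[n]$ whose union is $[n]$. Let $\mathrm{opt}$ be the least number of them that cover $[n]$.

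A single-pass algorithm *uses $s$ bits* if, between consecutive sets, its memory is in one of at most $2^s$ states. We give it unlimited computation, its position in the stream, and free access to its random string. It produces its output at the end of the stream.

Following [1, Definition 1], a *certified α-approximation* consists of:

- the indices of at most $\alpha\cdot\mathrm{opt}$ sets, and
- a *certificate*, which assigns each element of $[n]$ to one of these sets that contains it.

We take $\alpha$ to be a positive integer, since rounding it up affects only constants. Logarithms are in base 2.

### Previous results

The main theorem of Assadi, Khanna and Li is the following.

> **Theorem** ([1, Theorem 1]). For $\alpha=o(\sqrt n/\log n)$ and $m=\mathrm{poly}(n)$, every single-pass algorithm that outputs a certified α-approximation with probability at least $2/3$ uses $\Omega(mn/\alpha)$ bits.

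Their proof also assumes $m=\Omega(\alpha\log n)$.

As they observe, the bound is tight up to a logarithmic factor for $m\ge\alpha$. Divide the stream into groups of $\alpha$ sets. For each group and each element, store one member of the group that contains the element, if there is one. At the end, output a smallest cover by whole groups. This takes $O(\lceil m/\alpha\rceil\, n\log(\alpha+1))$ bits.

To our knowledge, the proof in [1] is the only previous proof of the full theorem. It has four stages:

1. A correlated input distribution is analysed with Chernoff bounds for negatively correlated variables.
2. A direct-sum argument for information complexity reduces set cover to a new problem, Trap.
3. A sparse version of Index is reduced to Trap, by running a Trap protocol on inputs that may violate its promise.
4. The information complexity of this version of Index is bounded from below.

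Special cases were known earlier. Emek and Rosén [2] showed that certified $o(\sqrt n)$-approximation needs $\Omega(n^{3/2})$ bits, using instances with $m=\Theta(n)$. Har-Peled, Indyk, Mahabadi and Vakilian [3] proved an $\Omega(mn)$ bound for ratios below $3/2$ and polynomially small error.

The multi-pass lower bounds of Chakrabarti and Wirth [4], Assadi [5], and Assadi and Sundaresan [6] do not imply the theorem. They hold even for *estimating* opt, which can be done in one pass with $\widetilde O(mn/\alpha^2+n)$ bits when $\alpha\le\sqrt n$ [1]. In particular, the simple reduction in [6] gives $\widetilde\Omega(mn/\alpha^2)$ for one pass. Estimation is a separate problem, and we do not treat it here.

### What is new

Our main contribution is a short proof of the following statement.

**Theorem 1.** *Let $m\ge3$ and $n\ge100\alpha^2\lceil\log m\rceil$. Suppose a single-pass algorithm uses $s$ bits and, on every input, outputs a certified α-approximation with probability at least $\rho$. Then*
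$$
s\ \ge\ \Big\lfloor\frac{m-1}{2}\Big\rfloor\Big(\frac{\rho\,n}{200\,\alpha}-1\Big).
$$

The hypothesis gives $n/\alpha\ge10\sqrt n$, so the bound is $\Omega(mn/\alpha)$ for every constant $\rho>0$. If $\alpha=o(\sqrt n/\log n)$ and $m=\mathrm{poly}(n)$, then $\alpha^2\log m=o(n)$. Thus Theorem 1 contains the theorem of [1] at full strength. Its proof, in Section 2, needs none of the four stages above.

We also prove two strengthenings, which we believe are new. They are not used in the proof of Theorem 1.

**Theorem 2.** *Fix an integer $C\ge1$. Let $n$ be sufficiently large, $3\le m\le n^C$ and $\alpha\le\sqrt n/(144C)$. A single-pass algorithm with success probability at least $2/3$ needs $\Omega_C(mn/\alpha)$ bits*

*(a) to output a certified α-approximation;*

*(b) if $m\ge40\alpha$, even to output only the indices of a cover of size at most $\alpha\cdot\mathrm{opt}$.*

Both restrictions are necessary up to constant factors. A certified $2\sqrt n$-approximation can be found with $O(n\log m)$ bits [4]. If $m\le\alpha$, then listing all the indices solves (b).

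### Sources of the ideas

The device of splitting sets at random into two parts, so that a certificate reveals the split, is due to Emek and Rosén [2]. They applied it to the lines of an affine plane. Our observation is that, with a different set family and a direct count, it gives the whole tradeoff of [1]. The family is a standard Nisan–Wigderson design [7], built by the greedy Gilbert–Varshamov argument. The last step is the usual exponential-moment bound on a maximum.

Theorem 2(a) uses the polynomial designs of [7]. Algebraic set systems were also used for streaming set cover in [2, 4]. The symmetry argument in Theorem 2(b) is adapted from the analysis of Trap in [1].

## 2. Proof of Theorem 1

We take about $m/2$ nearly disjoint blocks of size $\Theta(n/\alpha)$, split each at random into two parts, and stream the parts. The last set is the complement of one block. A small cover must use the two parts of that block for a constant fraction of its points, and the certificate says which part contains each of those points. The algorithm does not know in advance which block will be chosen, so it must remember $\Omega(n/\alpha)$ bits about a typical block.

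**Lemma 3.** *For all positive integers $a$ and $d$, a set of size $6a^2d$ has $2^d$ subsets of size $ad$, any two of which share fewer than $d$ points.*

*Proof.* Take the ground set $[ad]\times[6a]$. The subsets will be graphs of functions $[ad]\to[6a]$. A uniformly random function agrees with a given one in at least $d$ places with probability at most
$$
\binom{ad}{d}(6a)^{-d}\le(e/6)^d<2^{-d}.
$$
By the union bound, as long as fewer than $2^d$ functions have been chosen, we can choose another. ∎

**The instances.** Put
$$
r=\Big\lfloor\frac{m-1}{2}\Big\rfloor,\qquad d=\Big\lfloor\frac{n}{96\alpha^2}\Big\rfloor,\qquad h=\alpha d.
$$
Then $d\ge\log m$ and $h\ge n/(200\alpha)$. Lemma 3 with $a=4\alpha$ gives *blocks* $B_1,\dots,B_r\subseteq[n]$ with
$$
|B_i|=4\alpha d,\qquad |B_i\cap B_j|\le d\quad(i\ne j).\tag{1}
$$

Choose independent uniformly random colourings $x_i:B_i\to\{0,1\}$. Write $x=(x_1,\dots,x_r)$ and $B_i^b=x_i^{-1}(b)$. For $i\in[r]$, *stream $i$* is
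$$
B_1^0,\ B_1^1,\ \dots,\ B_r^0,\ B_r^1,\ \ [n]\setminus B_i .
$$
If $m$ is even, repeat the last set, so that there are exactly $m$ sets. The sets $B_i^0$, $B_i^1$ and $[n]\setminus B_i$ cover $[n]$, so $\mathrm{opt}\le3$.

By averaging, fix the algorithm's random string so that it succeeds with probability at least $\rho$ over $x$ and a uniform $i\in[r]$. Let $M(x)$ be its memory state after the first $2r$ sets. This state does not depend on $i$, and it takes at most $2^s$ values.

**Certificates as guesses.** For each possible value $\sigma$ of $M$ and each $i$, run the algorithm from state $\sigma$ on the remainder of stream $i$. Whenever its certificate assigns a point $v\in B_i$ to the index of $B_i^b$, say that it *guesses* $x_i(v)=b$. These guesses depend only on $\sigma$ and $i$.

Let $G_{\sigma,i}$ be the indicator of the event that there are at least $h$ guesses and all of them are correct. We need two facts.

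**(A)** *For fixed $\sigma$, the variables $G_{\sigma,1},\dots,G_{\sigma,r}$ are independent, and each equals $1$ with probability at most $2^{-h}$.*

Indeed, the guesses are fixed, and $G_{\sigma,i}$ depends only on the uniform colouring $x_i$.

**(B)** *If the algorithm succeeds on stream $i$, then $G_{M(x),i}=1$.*

Indeed, the certificate then uses at most $3\alpha$ sets. By (1), every set in the stream other than $B_i^0$ and $B_i^1$ contains at most $d$ points of $B_i$. So at least $4\alpha d-3\alpha d=h$ points of $B_i$ are assigned to $B_i^0$ or $B_i^1$. These guesses are correct because the certificate is valid.

**The count.** Let $Z_\sigma=\sum_i G_{\sigma,i}$. By (A), $\mathbb E\,2^{hZ_\sigma}\le(1+2^{-h}2^h)^r=2^r$ for every $\sigma$. By (B), $\mathbb E\,Z_{M(x)}\ge\rho r$. Jensen's inequality now gives
$$
2^{h\rho r}\ \le\ \mathbb E\,2^{hZ_{M(x)}}\ \le\ \sum_\sigma\mathbb E\,2^{hZ_\sigma}\ \le\ 2^{s+r}.
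$$
Hence
$$
s\ge r(\rho h-1),\tag{2}
$$
which proves Theorem 1. ∎

*Remark.* The memory bound was used at only one point of the stream. So the same lower bound holds for public-coin one-way communication, where Alice holds the first $2r$ sets and Bob holds the rest.

## 3. Proof of Theorem 2

### 3.1. The full range of α

For large $\alpha$, we replace random functions by polynomials.

**Lemma 4.** *Fix an integer $C\ge1$. Let $n$ be sufficiently large, let $m\le n^C$, and let $a\le\sqrt n/(8C)$ be a positive integer. For some integer $d\ge n/(32Ca^2)$, there are $m$ subsets of $[n]$ of size $ad$, any two of which share at most $d$ points.*

*Proof.* If $a\le n^{1/4}$, apply Lemma 3 with $d=\lfloor n/(6a^2)\rfloor$. For large $n$ we have $d\ge\log m$ and $d\ge n/(12a^2)$.

Otherwise put $D=4C$. By Bertrand's postulate, there is a prime $p$ with $aD\le p\le2aD\le\sqrt n$. Fix $aD$ elements of $\mathbb F_p$, and take the graphs, over these elements, of all polynomials of degree less than $D$. This gives $p^D\ge n^C\ge m$ subsets of $\mathbb F_p^2$ of size $aD$. Any two share fewer than $D$ points.

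Now replace each point of $\mathbb F_p^2$ by $w=\lfloor n/p^2\rfloor$ copies. The ground set has at most $n$ points, and the lemma holds with
$$
d=Dw\ge\frac{Dn}{2p^2}\ge\frac{n}{32Ca^2}.\qquad∎
$$

*Proof of Theorem 2(a).* The derivation of (2) used only property (1) of the blocks. Lemma 4 with $a=4\alpha$ supplies such blocks with $h=\alpha d\ge n/(512C\alpha)$. So (2) gives $s=\Omega_C(mn/\alpha)$. ∎

### 3.2. Removing the certificate

Here we use the textbook lower bound for the Index problem (see [8]).

> Alice holds $x\in\{0,1\}^N$, Bob holds a position in $[N]$, and they share random bits. Alice sends one message. If, on every input, Bob outputs the bit of $x$ at his position with probability at least $2/3$, then the message has $\Omega(N)$ bits.

*Proof of Theorem 2(b).* Put $a=18\alpha$ and $r=m-a-1$. Since $m\ge40\alpha$, we have $r\ge m/2$. Take $d$ and blocks $B_1,\dots,B_r$ from Lemma 4. Put $k=9\alpha d$, so that each block has $2k$ points. Fix in advance a partition of each block into $a$ *pieces* of size $d$.

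We use the algorithm to solve Index, where Alice holds $x\in\{0,1\}^{[r]\times[k]}$ and Bob holds $(i,t)$.

**The protocol.** Using shared randomness, the players list each block $B_j$ in an independent uniformly random order $u_{j,1},\dots,u_{j,2k}$. Let $D_j=\{u_{j,k+1},\dots,u_{j,2k}\}$. They also share the algorithm's random string, which is independent of these orders. All sets are given to the algorithm as characteristic vectors.

Alice runs the algorithm on the sets
$$
S_j=D_j\cup\{u_{j,\ell}:\ \ell\in[k],\ x_{j,\ell}=1\},\qquad j=1,\dots,r,
$$
and sends its state to Bob.

Bob puts $u=u_{i,t}$ and $E=D_i\cup\{u\}$. He continues the stream with $[n]\setminus E$ and the $a$ pieces of $B_i$, for a total of $m$ sets. The sets $S_i$ and $[n]\setminus E$, together with the piece containing $u$, cover $[n]$. So $\mathrm{opt}\le3$.

If the output is not a list of at most $3\alpha$ indices, Bob puts $L=\varnothing$. Otherwise he lets $L$ consist of the points of $E$ that lie in a selected piece, or in a block $B_j$ with $j\ne i$ for which $S_j$ is selected. He can compute $L$ from the indices alone. Each index contributes at most $d$ points, so in all cases
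$$
|L|\le3\alpha d=k/3.
$$
Bob answers $0$ if $u\in L$, and $1$ otherwise.

**If $x_{i,t}=0$,** then $u$ lies in neither $S_i$ nor $[n]\setminus E$. Whenever the algorithm succeeds, it selects at most $3\alpha$ sets and covers $u$ by a piece or by some $S_j\subseteq B_j$ with $j\ne i$. So $u\in L$ with probability at least $2/3$.

**If $x_{i,t}=1$,** then $E\subseteq S_i$. Permuting the entries in positions $t,k+1,\dots,2k$ of the order of $B_i$ preserves its distribution and changes no set in the stream. Therefore, conditioned on the whole stream and the algorithm's random string, $u$ is uniform in $E$. This conditioning determines $L$, so
$$
\Pr[u\in L]\le\frac{k/3}{k+1}<\frac13 .
$$

In both cases Bob is correct with probability at least $2/3$. The Index bound gives $s=\Omega(rk)=\Omega(m\alpha d)=\Omega_C(mn/\alpha)$. ∎
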